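\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of well--posedness\\ for the Willmore flow of planar networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Garcke, Menzel and Pluda proved that the elastic flow of a planar Triod or Theta--network has a unique classical solution for a short time. We give a short, self--contained proof of their theorem, in the same H\"older class and for all boundary conditions at once. Each curve is described by one scalar function. No tangential equation or artificial boundary condition is needed, and the reparametrisation required for geometric uniqueness comes from the implicit function theorem. The linearised problem has constant coefficients and symmetric boundary conditions. We solve it directly, without the general theory of parabolic systems.
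\end{abstract}

\section{Introduction}

Three regular planar curves form a \emph{Theta--network} if they join the same two triple junctions. They form a \emph{Triod} if they issue from one triple junction and end at fixed points. The elastic energy of such a network $\mathcal N$ is
$$
E_\mu(\mathcal N)=\sum_{i=1}^3\int_{\mathcal N^i}\big((k^i)^2+\mu\big)\dd s\,,
$$
where $k^i$ is the curvature and $s$ the arclength. Under its $L^2$--gradient flow, introduced for networks by Barrett, Garcke and N\"urnberg~\cite{BGN}, the curves have normal velocity $-2k_{ss}-k^3+\mu k$ and the junctions move with them. The angles at a junction are either free ($C^0$--flow) or kept at $120$ degrees ($C^1$--flow). A fixed endpoint carries a Navier or a clamped condition.

\medskip

We give a new proof of the following result of Garcke, Menzel and Pluda~\cite{GMP19}.

\begin{theorem*}
Let $\alpha\in(0,1)$ and $\mu\in\R$. Let $\mathcal N_0$ be a geometrically admissible Triod or Theta--network of class $C^{4+\alpha}$ for the $C^0$--flow or the $C^1$--flow (Definition~\ref{admissible}). Then for some $T>0$ the flow has a solution of class $C^{\frac{4+\alpha}{4},4+\alpha}([0,T]\times[0,1])$ starting from $\mathcal N_0$ (Definition~\ref{solution}). Any other such solution, defined on $[0,T']$, describes the same network at every time $t\le\min\{T,T'\}$.
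\end{theorem*}

The proof in~\cite{GMP19} adds a tangential velocity and an extra boundary condition to obtain a parabolic system for the parametrisations. This choice has to be undone twice. The initial curves must be reparametrised to meet new compatibility conditions, and uniqueness requires solving a second nonlinear parabolic problem for a family of diffeomorphisms. The linear theory is taken from Solonnikov~\cite{Sol}, and the Lopatinskii--Shapiro condition and the nonlinear estimates are checked separately for the two flows.

\medskip

Our argument rests on three observations.
\begin{enumerate}
\item The parametrisation can be fixed without a differential equation. We ask that the displacement from the initial curve, measured along a smooth approximation of its tangent, be an \emph{affine} function of the parameter. One scalar unknown per curve remains, and any solution can be put into this form by the implicit function theorem.
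\item For this unknown the linearised operator is essentially $\partial_t+2\partial_s^4$. In every case the boundary conditions take the form
$$
u\in Y_0\,,\qquad u_s\in Y_1\,,\qquad u_{ss}\perp Y_1\,,\qquad u_{sss}\perp Y_0
$$
for two subspaces $Y_0,Y_1\subset\R^3$. The resolvent is built from exponentials, and one dyadic decomposition in time gives the optimal H\"older estimate.
\item H\"older continuity in space can be recovered at the end from the equation. The fixed point argument therefore involves only H\"older paths in the spaces $C^m([0,1])$, and all nonlinear terms are handled by a single product inequality.
\end{enumerate}
Besides calculus, we use only the contraction principle, the implicit function theorem, Cauchy's estimates and Fourier inversion.

\medskip

The elastic flow of a single curve is treated in~\cite{Polden,DKS,Spener}, and~\cite{MPP} is a survey. For networks, the theorem was extended to curves in $\R^n$ by Dall'Acqua, Lin and Pozzi~\cite{DLP}, to Sobolev data in~\cite{GMP20}, and to energies of any order by Benatti and Pluda~\cite{BP}. These works all use a tangential velocity and Solonnikov's theory. We do not address their extensions here.

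Several ingredients of our proof are known in other settings. Graphs whose tangential part is determined by the normal part at the junction are used for second order flows in~\cite{GKS,DGK}. The closest construction is that of Pluda and Pozzetta~\cite{PP}. Symmetric vertex conditions for $\partial_s^4$ are studied in~\cite{GM}, and the pairing of Dirichlet and Neumann conditions is central in~\cite{BP}. The integration by parts in Lemma~\ref{resolvent} is the device used in~\cite{GMP19} for the Lopatinskii--Shapiro condition. The dyadic argument is the usual proof of the multiplier theorem in H\"older spaces~\cite{Amann,ABB}, and the contraction follows the scheme for fully nonlinear equations in~\cite[Chapter~8]{Lunardi}. Everything we need from these sources is proved below.

\medskip

Section~\ref{sec:flow} fixes the notation and defines the flows. Section~\ref{sec:proof} contains the proof.

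\section{The elastic flow for networks}\label{sec:flow}

\subsection{Notation and definitions}

\subsubsection{Networks}

A network is given by a triple $\gamma=(\gamma^1,\gamma^2,\gamma^3)$ of regular curves $\gamma^i:[0,1]\to\R^2$. Two triples describe the same network if corresponding curves differ by increasing diffeomorphisms of $[0,1]$. The unit tangent is $\tau$, its anticlockwise rotation by $\pi/2$ is $\nu$, and $\tau_s=k\nu$. Operations on triples are performed curve by curve. For example, $\langle w,\nu\rangle=(\langle w^i,\nu^i\rangle)_i\in\R^3$. A dot denotes the scalar product of $\R^3$.

We call $y\in\{0,1\}$ an \emph{end}. Both ends of a Theta--network are junctions. For a Triod, $y=0$ is a junction and $y=1$ is a \emph{fixed end}, where $\gamma^i(1)=P^i$. In~\cite{GMP19} the points $P^i$ lie on the boundary of an open set, which does not enter the equations.

\subsubsection{Function spaces}

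We write $C^m=C^m([0,1];\R^3)$ and set
$$
\theta=\frac\alpha4\,,\qquad \beta_m=\frac{4+\alpha-m}{4}\quad(m=0,\dots,4)\,.
$$
Thus $\beta_0=1+\theta$ and $1>\beta_1>\dots>\beta_4=\theta$. For a path $z:[0,T]\to X$ in a Banach space let
$$
[z]_{\beta}=[z]_{\beta,X}=\sup_{t\ne t'}\frac{\|z(t)-z(t')\|_X}{|t-t'|^\beta}\,.
$$
If $M$ is a path of linear operators on $X$ and both $M$ and $z$ vanish at $t=0$, then
\begin{equation}\label{product}
[Mz]_\beta\le 2T^\beta[M]_\beta[z]_\beta\,.
\end{equation}
For $u\in C([0,T];C^4)\cap C^1([0,T];C^0)$ we put
$$
\|u\|_{\E_T}=[u_t]_{\theta,C^0}+\sum_{m=1}^4[u]_{\beta_m,C^m}\,.
$$
The parabolic H\"older space $C^{\frac{4+\alpha}{4},4+\alpha}([0,T]\times[0,1])$ of~\cite{GMP19} consists of those $u$ for which $\|u\|_{\E_T}<\infty$ and $u_t$, $u_{xxxx}$ are $\alpha$--H\"older in $x$, uniformly in $t$.

\subsection{Definition of the flow}

Let
$$
A=2k_{ss}+k^3-\mu k\,,\qquad G=2k_s\nu+(ck^2-\mu)\tau\,,
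$$
where $c\in\R$ is a constant. The motion equation is
\begin{equation}\label{motion}
\langle\gamma_t,\nu\rangle=-A\,,
\end{equation}
and each end carries one of the following sets of conditions:
\begin{equation}\label{bc}
\begin{array}{ll}
\text{$C^0$--junction:}&\gamma^1=\gamma^2=\gamma^3\,,\quad k^1=k^2=k^3=0\,,\quad\sum_iG^i=0\,;\\[3pt]
\text{$C^1$--junction:}&\gamma^1=\gamma^2=\gamma^3\,,\quad\sum_i\tau^i=0\,,\quad\sum_ik^i=0\,,\quad\sum_iG^i=0\,;\\[3pt]
\text{fixed end:}&\gamma^i=P^i\,,\quad\text{and } k^i=0\text{ (Navier) or }\tau^i=\tau^i_0\text{ (clamped)}\,.
\end{array}
\end{equation}
The subscript $0$ marks quantities of the initial network. The constant $c$ matters only at a $C^1$--junction. The first variation of $E_\mu$ gives $c=1$, while~\cite[Section~4]{GMP19} displays $c=-1$. Our proof covers both.

\section{$C^0$-- and $C^1$--Flow}\label{sec:proof}

\subsection{Geometric problem}

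\begin{dfnz}[Geometrically admissible initial network]\label{admissible}
A network $\mathcal N_0$ is geometrically admissible if
\begin{itemize}
\item[(i)] it has a regular $C^{4+\alpha}$ parametrisation and satisfies~\eqref{bc};
\item[(ii)] at each junction the normals $\nu_0^i$ span $\R^2$;
\item[(iii)] at each junction $A_0=\langle p,\nu_0\rangle$ for some $p\in\R^2$, and at a fixed end $A_0=0$.
\end{itemize}
\end{dfnz}

\begin{dfnz}[Solution of the geometric problem]\label{solution}
A solution on $[0,T]$ is a triple $\gamma$ of class $C^{\frac{4+\alpha}{4},4+\alpha}([0,T]\times[0,1])$ such that each $\gamma^i(t)$ is regular, \eqref{motion} and~\eqref{bc} hold, and $\gamma(0)$ describes $\mathcal N_0$.
\end{dfnz}

\begin{rem}\label{hypotheses}
These are the hypotheses of~\cite{GMP19}. Condition~(ii) is the non--degeneracy assumption used there. It is automatic at a $C^1$--junction. It is also automatic at a $C^0$--junction if $\mu\neq0$, because for collinear tangents $\sum_iG^i=0$ would give $\mu(\pm1\pm1\pm1)=0$.

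Let $\alpha_i$ be the oriented angle opposite the $i$--th curve at a junction. By~(ii), the relation $\sum_i\sin(\alpha_i)\nu_0^i=0$ is, up to a factor, the only one among the normals. So~(iii) is the condition $\sum_i\sin(\alpha_i)A_0^i=0$ of~\cite{GMP19}.

Every solution satisfies~(iii) at every time: evaluate~\eqref{motion} at the ends. In particular, the condition $A_0=0$ at a fixed end is necessary for existence. It is left implicit in~\cite{GMP19} and stated in~\cite{DLP}.
\end{rem}

\subsection{Analytic problem}

Let $\sigma$ be the constant speed parametrisation of an admissible network $\mathcal N_0$. It is of class $C^{4+\alpha}$. Put $\ell^i=|\sigma^i_x|$ and $D=\ell^{-1}\partial_x$, so that $D\sigma=\tau_0$.

At a junction $y$ define the linear maps
$$
N:\R^2\to\R^3\,,\quad Np=\langle p,\nu_0(y)\rangle\,,\qquad Q=(N^\top N)^{-1}N^\top\,.
$$
By~(ii), $Q$ is well defined and $QN=\mathrm{Id}$. At a fixed end let $N=0$ and $Q=0$. To each end we attach two subspaces of $\R^3$,
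$$
Y_0=\operatorname{range}N\,,\qquad
Y_1=\begin{cases}\R^3&\text{at a $C^0$--junction,}\\ \R\,(1,1,1)&\text{at a $C^1$--junction,}\\ \operatorname{span}\{e_i:\ P^i\text{ is Navier}\}&\text{at a fixed end,}\end{cases}
$$
with orthogonal projections $\Pi_0$ and $\Pi_1$. They describe the allowed normal displacements and the allowed rotations of the tangents. Note that $\Pi_0=NQ=Q^\top N^\top$, and that~(iii) reads $A_0(y)\in Y_0$. We define the boundary operators
$$
B_0u=(1-\Pi_0)u\,,\quad B_1u=(1-\Pi_1)Du\,,\quad B_2u=\Pi_1D^2u\,,\quad B_3u=\Pi_0D^3u\,,
$$
each evaluated at both ends. For $m=1,2,3$ let $Z_m$ be the finite dimensional range of $B_m$, and let $Z_4=C^0$.

\medskip

Let $\eps\in(0,\frac12)$, to be chosen in Section~\ref{sec:contraction}. Take smooth unit vector fields $\hat\tau^i$ with $|\hat\tau^i-\tau_0^i|\le\eps$ on $[0,1]$ and $\hat\tau^i=\tau_0^i$ at both ends. To obtain them, approximate the tangent angle by a polynomial with the same end values. Let $\hat\nu^i$ be the rotation of $\hat\tau^i$ by $\pi/2$. For $u\in C^0$ set
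$$
Wu=u\,\hat\nu+a[u]\,\hat\tau\,,
$$
where $a[u]:[0,1]\to\R^3$ is the affine function with end values $\langle Qu(y),\tau_0(y)\rangle$.

We look for a solution of the form $\gamma=\sigma+Wu$. With $\tau,\nu,k,G,A$ computed from this $\gamma$, let
$$
\Phi_1(u)=(1-\Pi_1)\langle\tau,\nu_0\rangle\,,\qquad\Phi_2(u)=\Pi_1k\,,\qquad\Phi_3(u)=\tfrac12Q^\top\textstyle\sum_iG^i\,,
$$
again evaluated at both ends, and let
$$
\Phi_4(w,u)=\langle Ww,\nu\rangle+A\,.
$$
For $m\le3$, $\Phi_m$ maps a neighbourhood of $0$ in $C^m$ to $Z_m$. The map $\Phi_4$ takes values in $Z_4$ and is defined for $w\in C^0$ and $u$ near $0$ in $C^4$. All four maps are smooth, because they are composed of bounded linear maps and smooth pointwise operations on continuous functions.

\begin{lemma}\label{gauge}
A triple $\gamma$ has the form $\sigma+Wu$ with $B_0u=0$ if and only if it satisfies the conditions of order zero in~\eqref{bc} and $\langle\gamma-\sigma,\hat\tau\rangle$ is affine in $x$. If moreover $u$ is small in $C^1$, the other conditions in~\eqref{bc} are equivalent to $\Phi_1(u)=\Phi_2(u)=\Phi_3(u)=0$.
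\end{lemma}

\begin{proof}
If $u(y)\in Y_0$, then $u(y)=Np$ with $p=Qu(y)$. Hence $(Wu)^i(y)=p$ for all $i$, and $p=0$ at a fixed end. Conversely, suppose that all three curves of $\gamma-\sigma$ take the same value $p$ at the end $y$, with $p=0$ at a fixed end. Then $u=\langle\gamma-\sigma,\hat\nu\rangle$ satisfies $u(y)=Np$ and $Qu(y)=p$. So the affine functions $\langle\gamma-\sigma,\hat\tau\rangle$ and $a[u]$ have the same end values and coincide.

The equation $\Phi_2=0$ is the curvature condition in each case. At a junction $Q^\top$ is injective, so $\Phi_3=0$ means $\sum_iG^i=0$. Finally, $\langle\tau^i,\nu_0^i\rangle$ is the sine of the small angle from $\tau_0^i$ to $\tau^i$. Thus $\Phi_1=0$ says that this angle vanishes at a clamped endpoint and that the three angles agree at a $C^1$--junction. For small angles the latter is equivalent to $\sum_i\tau^i=0$.
\end{proof}

Since~\eqref{motion} reads $\Phi_4(u_t,u)=0$, we arrive at the \emph{Analytic Problem}
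\begin{equation}\label{analytic}
\Phi_4(u_t,u)=0\,,\qquad \Phi_1(u)=\Phi_2(u)=\Phi_3(u)=0\,,\qquad B_0u=0\,,\qquad u(0)=0\,.
\end{equation}
The next lemma will allow us to work with unknowns that vanish to first order at $t=0$.

\begin{lemma}\label{initial}
There is exactly one $V\in C^0$ with $\Phi_4(V,0)=0$. There is a function $u_*$ on $[0,1]\times[0,1]$ with $\|u_*\|_{\E_1}<\infty$, $B_0u_*=0$, $u_*(0)=0$ and $\partial_tu_*(0)=V$.
\end{lemma}

\begin{proof}
The equation for $V$ is $V\langle\hat\nu,\nu_0\rangle+a[V]\langle\hat\tau,\nu_0\rangle=-A_0$. At the ends it reads $V(y)=-A_0(y)$. This determines $a[V]$, and then $V$. We see that $V$ is $\alpha$--H\"older, and $B_0V=0$ by~(iii).

Extend $V$ to $[-1,2]$ by the point reflections $V(y+r)+V(y-r)=2V(y)$. Let $\rho\in C_c^\infty(-1,1)$ be even with $\int\rho=1$, and put
$$
u_*(t)=\kappa(t,\cdot)*V\,,\qquad\kappa(t,x)=t^{3/4}\rho(t^{-1/4}x)\,.
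$$
By symmetry $u_*(t,y)=tV(y)$, so $B_0u_*=0$. The kernel $\partial_t^l\partial_x^j\kappa(t,\cdot)$ is supported in $|x|\le t^{1/4}$ and has $L^1$ norm $Ct^{1-l-j/4}$. Since $\int\kappa\dd x=t$, its integral vanishes if $j\ge1$ or $l=2$, and $\int\partial_t\kappa\dd x=1$. The H\"older continuity of $V$ therefore gives
$$
|\partial_tu_*-V|\le Ct^\theta\,,\qquad|\partial_t^2u_*|\le Ct^{\theta-1}\,,\qquad|\partial_t^l\partial_x^ju_*|\le Ct^{\beta_j-l}\quad(l=0,1,\ \ 1\le j\le4)\,.
$$
These bounds give the initial values and, after integration in $t$, the finiteness of $\|u_*\|_{\E_1}$.
\end{proof}

\subsection{Existence for the linearised system}

In this subsection only the constant $C_\eps$ depends on $\eps$ and on the choice of $\hat\tau$.

\subsubsection{Linearisation}

\begin{lemma}\label{linearisation}
There are constants $C_1$ and $C_\eps$ such that
\begin{align*}
|\Phi_m'(0)v-B_mv|&\le C_\eps\|v\|_{C^{m-1}}\qquad(m=1,2,3)\,,\\
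\|\Phi_4'(V,0)(w,v)-w-2D^4v\|_{C^0}&\le C_1\eps\big(\|w\|_{C^0}+\|v\|_{C^4}\big)+C_\eps\|v\|_{C^3}\,.
\end{align*}
\end{lemma}

\begin{proof}
Differentiating $k=\langle D^2\gamma,\nu\rangle/|D\gamma|^2$ gives, for $m=2,3,4$,
\begin{equation}\label{leading}
\partial_s^{m-2}k=\frac{\langle D^m\gamma,\nu\rangle}{|D\gamma|^m}+\big(\text{a smooth function of }D\gamma,\dots,D^{m-1}\gamma\big)\,.
\end{equation}
As $a[v]$ is affine and bounded by $C\|v\|_{C^0}$, we have $D^m(Wv)=(D^mv)\hat\nu$ up to an error bounded by $C_\eps\|v\|_{C^{m-1}}$. Recall that $|D\sigma|=1$. Up to an error of the same kind, the derivatives of $\langle\tau,\nu_0\rangle$, $k$, $k_s$, $k_{ss}$ at $u=0$ in the direction $v$ are therefore $\langle\hat\nu,\nu_0\rangle D^mv$, with $m=1,2,3,4$ respectively.

At the ends $\hat\nu=\nu_0$. This proves the first estimate, where for $m=3$ we use $Q^\top\sum_i(D^3v^i)\nu_0^i=Q^\top N^\top D^3v=B_3v$. The second follows from $|\langle\hat\nu,\nu_0\rangle-1|\le\eps$ and $|\langle\hat\tau,\nu_0\rangle|\le\eps$.
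\end{proof}

\subsubsection{The resolvent problem}

The homogeneous conditions $B_0u=\dots=B_3u=0$ say that at both ends
\begin{equation}\label{symmetric}
u\in Y_0\,,\qquad Du\in Y_1\,,\qquad D^2u\perp Y_1\,,\qquad D^3u\perp Y_0\,.
\end{equation}
They annihilate the boundary term $D^3u\cdot\bar u-D^2u\cdot D\bar u$, so that
\begin{equation}\label{green}
\int_0^1\ell D^4u\cdot\bar u\dd x=\int_0^1\ell D^2u\cdot D^2\bar u\dd x\ge0\,.
\end{equation}
Here and in the next lemma all spaces are complexified.

\begin{lemma}\label{resolvent}
There are $\Lambda\ge1$ and holomorphic maps $S_m:\Sigma\to\mathcal L(Z_m,C^4)$, $m=1,\dots,4$, on $\Sigma=\{|\lambda|>\Lambda/2,\ |\arg\lambda|<3\pi/4\}$ with the following properties. For $h_m\in Z_m$ the function $u=\sum_mS_m(\lambda)h_m$ solves
$$
\lambda u+2D^4u=h_4\,,\qquad B_0u=0\,,\qquad B_mu=h_m\quad(m=1,2,3)\,,
$$
and $\|S_m(\lambda)\|_{\mathcal L(Z_m,C^j)}\le C|\lambda|^{(j-m)/4}$ for $j=0,\dots,4$.
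\end{lemma}

\begin{proof}
Put $\zeta=(\lambda/2)^{1/4}$ and $\omega_\pm=e^{\pm\mathrm i\pi/4}$. Since $|\arg\zeta|<3\pi/16$, we have $\Re(\omega_\pm\zeta)\ge c_0|\zeta|$ with $c_0>0$. The function
$$
g(r)=\frac1{8\zeta^3}\sum_\pm\omega_\pm e^{-\omega_\pm\zeta|r|}
$$
is a fundamental solution of $\lambda+2\partial_r^4$ on $\R$, and $\|g^{(j)}\|_{L^1}\le C|\zeta|^{j-4}$ for $j\le3$. Hence $u_p(x)=\int_0^1g(\ell(x-x'))\,\ell h_4(x')\dd x'$ solves the differential equation and satisfies $\|u_p\|_{C^j}\le C|\zeta|^{j-4}\|h_4\|_{C^0}$ for $j\le3$. The equation gives the same bound for $j=4$. We try
$$
u=u_p+\sum_\pm\Big(e^{-\omega_\pm\zeta\ell x}b_\pm+e^{-\omega_\pm\zeta\ell(1-x)}b_\pm'\Big)\,,\qquad b_\pm,b'_\pm\in\mathbb C^3\,,
$$
and multiply the boundary condition of order $j$ by $\zeta^{-j}$. At each end, $B_0$ and $B_3$ together impose three scalar conditions, and so do $B_1$ and $B_2$. We obtain a $12\times12$ linear system for $(b_\pm,b'_\pm)$ whose right hand side is bounded by $C\sum_m|\zeta|^{-m}\|h_m\|$. Its matrix is $M_0+O(e^{-c_1|\zeta|})$ with $c_1>0$, where $M_0$ is independent of $\zeta$ and has one block for each end.

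Let $(b_+,b_-)$ lie in the kernel of one block. Then $w(r)=\sum_\pm e^{-\omega_\pm r}b_\pm$ is a decaying solution of $w+w''''=0$ on $[0,\infty)$ that satisfies~\eqref{symmetric} at $r=0$, with $\partial_r$ in place of $D$. Integrating by parts as in~\eqref{green} gives $\int_0^\infty(|w|^2+|w''|^2)\dd r=0$, so $b_\pm=0$.

Thus $M_0$ is invertible, and for large $\Lambda$ the full matrix has a uniformly bounded holomorphic inverse on $\Sigma$. The exponentials have $C^j$ norm at most $C|\zeta|^j$, and the estimate follows.
\end{proof}

\subsubsection{Existence theorem for the linearised system}

For $T\in(0,1]$ we introduce the Banach spaces
\begin{align*}
\E_T&=\{v:\ \|v\|_{\E_T}<\infty\,,\ B_0v=0\,,\ v(0)=v_t(0)=0\}\,,\\
\F_T&=\Big\{h=(h_1,\dots,h_4):\ \|h\|_{\F_T}:=\textstyle\sum_m[h_m]_{\beta_m,Z_m}<\infty\,,\ h(0)=0\Big\}\,.
\end{align*}

\begin{teo}\label{linear}
The map $Lv=(B_1v,\,B_2v,\,B_3v,\,v_t+2D^4v+\Lambda v)$ is an isomorphism from $\E_T$ onto $\F_T$, and $\|L^{-1}\|\le C_0$ with $C_0$ independent of $T\in(0,1]$.
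\end{teo}

\begin{proof}
Clearly $L$ is bounded. On any time interval where $B_0v=0$ and $Lv=0$, identity~\eqref{green} shows that $e(t)=\int_0^1\ell v\cdot v\dd x$ satisfies
\begin{equation}\label{energy}
e'\le-2\Lambda e\,.
\end{equation}
In particular $L$ is injective.

Let $\|h\|_{\F_T}\le1$. Extend $h$ by $0$ for $t<0$ and by $h(T)$ for $t>T$. Then $\|h_m(t)\|\le1$ and $[h_m]_{\beta_m}\le1$ on $\R$. Choose $\chi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\chi_n(\xi)=\chi_0(2^{-n}\xi)-\chi_0(2^{1-n}\xi)$ for $n\ge1$. Define
$$
\Gamma_{m,n}(t)=\frac1{2\pi}\int_\R e^{\mathrm it\xi}\chi_n(\xi)S_m(\Lambda+\mathrm i\xi)\dd\xi\,,\qquad v_n=\sum_{m=1}^4\Gamma_{m,n}*h_m\,.
$$
On the support of $\chi_n$ the modulus of $\lambda=\Lambda+\mathrm i\xi$ is comparable to $2^n$, and the disc of radius $|\lambda|/4$ about $\lambda$ lies in $\Sigma$. By Cauchy's estimates, each $\xi$--derivative of $S_m$ gains a factor $2^{-n}$. Estimating the integral directly, and also after two integrations by parts, we find
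$$
\|\partial_t^l\Gamma_{m,n}(t)\|_{\mathcal L(Z_m,C^j)}\le C\,2^{n(l+\frac{j-m}4)}\,\frac{2^n}{1+4^nt^2}\qquad(l\le2,\ j\le4)\,.
$$
For $n\ge1$ these kernels have integral zero, since $\chi_n(0)=0$. In the convolution we may then replace $h_m(t-r)$ by $h_m(t-r)-h_m(t)$, which has norm at most $|r|^{\beta_m}$. As $\beta_m<1$, this gains a factor $2^{-n\beta_m}$. Using $\beta_m+\frac{m-j}4=\beta_j$ we obtain
\begin{equation}\label{pieces}
\|\partial_t^lv_n(t)\|_{C^j}\le C\,2^{n(l-\beta_j)}\qquad(l\le2,\ j\le4)\,.
\end{equation}
For $n=0$ the same bound holds because $h$ is bounded.

By~\eqref{pieces}, the series $v=\sum_nv_n$ converges in $C^4$ and $\sum_n\partial_tv_n$ converges in $C^0$, uniformly on $\R$. Moreover, for $j=1,\dots,4$,
$$
\|v(t)-v(t')\|_{C^j}\le C\sum_n2^{-n\beta_j}\min\{1,2^n|t-t'|\}\le C|t-t'|^{\beta_j}\,.
$$
In the same way the cases $j=0$, $l=1,2$ give $[v_t]_{\theta,C^0}\le C$.

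Lemma~\ref{resolvent} shows that $B_0v_n=0$ and $Lv_n=\check\chi_n*h$, where $\check\chi_n$ is the inverse Fourier transform of $\chi_n$. The partial sums of $\sum_n\check\chi_n$ form an approximate identity, so $B_0v=0$ and $Lv=h$ on $\R$. We may replace $v$ by its real part. On $(-\infty,0]$ the function $e$ is bounded and satisfies~\eqref{energy}, so it vanishes there. Hence $v(0)=v_t(0)=0$, and $v$ restricts to an element of $\E_T$ with norm at most $C$.
\end{proof}

\subsection{Short time existence of the analytic problem}\label{sec:contraction}

We now fix $\eps$ so that $C_0C_1\eps\le\frac14$. For $v\in\E_T$ write $u=u_*+v$ and
$$
F(v)=\big(\Phi_1(u),\Phi_2(u),\Phi_3(u),\Phi_4(u_t,u)\big)\,,\qquad K_T(v)=v-L^{-1}F(v)\,.
$$
By~(i) and Lemma~\ref{initial}, $F(v)$ vanishes at $t=0$. The function $u$ solves~\eqref{analytic} if and only if $v$ is a fixed point of $K_T$.

\subsubsection{Contraction estimate}

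\begin{prop}\label{contraction}
For every $R>0$ there is $T(R)\in(0,1]$ such that, for $T\le T(R)$, the map $K_T$ is well defined and $\frac12$--Lipschitz on the closed ball of radius $R$ in $\E_T$.
\end{prop}

\begin{proof}
Let $v,\tilde v$ lie in this ball and put $d=v-\tilde v$. Fix $m$ and let $z,\tilde z$ be the corresponding arguments of $\Phi_m$. Thus $z=u$ is a path in $C^m$ if $m\le3$, and $z=(u_t,u)$ is a path in $C^0\times C^4$ if $m=4$.

Both paths start at the same point $z_0$, which is $0$ or $(V,0)$. Their $\beta_m$--seminorms are at most $R+\|u_*\|_{\E_1}$. For small $T$ they therefore stay in a ball about $z_0$ on which $\Phi_m$ and $\Phi_m'$ are Lipschitz. In particular $F(v)\in\F_T$. We have
$$
\Phi_m(z)-\Phi_m(\tilde z)=\Phi_m'(z_0)(z-\tilde z)+M(z-\tilde z)\,,\qquad
M=\int_0^1\big(\Phi_m'(\tilde z+r(z-\tilde z))-\Phi_m'(z_0)\big)\dd r\,.
$$
Here $M(0)=0$ and $[M]_{\beta_m}\le C(R)$. By~\eqref{product}, the last term has $\beta_m$--seminorm at most $C(R)T^\theta\|d\|_{\E_T}$.

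Next we apply Lemma~\ref{linearisation} to the time increments of $z-\tilde z$. The lower order terms, including $\Lambda d$, are controlled by
$$
[d]_{\beta_m,C^{m-1}}\le T^{1/4}\|d\|_{\E_T}\,.
$$
For $m\ge2$ this holds because $\beta_{m-1}=\beta_m+\frac14$. For $m=1$ it follows from $\|d_t\|_{C^0}\le T^\theta\|d\|_{\E_T}$. Altogether
$$
\|F(v)-F(\tilde v)-Ld\|_{\F_T}\le\big(C_1\eps+C(R)T^\theta\big)\|d\|_{\E_T}\,.
$$
Now apply $L^{-1}$ and take $T$ so small that $C_0C(R)T^\theta\le\frac14$.
\end{proof}

\subsubsection{Short time existence theorem}

\begin{teo}\label{existence}
For some $T>0$, problem~\eqref{analytic} has a solution $u\in u_*+\E_T$, and $\gamma=\sigma+Wu$ is a solution in the sense of Definition~\ref{solution}.
\end{teo}

\begin{proof}
Let $T_1=T(1)$, $R=1+2C_0\|F(0)\|_{\F_{T_1}}$ and $T\le\min\{T_1,T(R)\}$. Then $\|K_T(0)\|_{\E_T}\le R/2$. So $K_T$ is a contraction of the closed ball of radius $R$ into itself, and it has a fixed point $v$. Put $u=u_*+v$. After decreasing $T$, the function $u(t)$ is small in $C^1$. Then $\gamma$ is regular, satisfies~(ii) at all times, and satisfies~\eqref{motion} and~\eqref{bc} by Lemma~\ref{gauge}.

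It remains to prove H\"older continuity in $x$. Given $x\ne x'$, let $\delta=\frac T2|x-x'|^4$ and choose a sign such that $t\pm\delta\in[0,T]$. The difference quotient $\pm(u(t\pm\delta)-u(t))/\delta$ differs from $u_t(t)$ by at most $C\delta^\theta$ in $C^0$. Its $C^1$ norm is at most $C\delta^{\beta_1-1}=C\delta^{\theta-1/4}$. Hence
$$
|u_t(t,x)-u_t(t,x')|\le C\big(\delta^\theta+|x-x'|\,\delta^{\theta-1/4}\big)\le C|x-x'|^\alpha\,.
$$
It follows that $A=-\langle Wu_t,\nu\rangle$ is $\alpha$--H\"older in $x$, uniformly in $t$. By~\eqref{leading} the same holds for $\langle D^4\gamma,\nu\rangle$. Finally, $D^4\gamma=D^4\sigma+(D^4u)\hat\nu$ up to terms that are uniformly Lipschitz in $x$, and $\langle\hat\nu,\nu\rangle$ is bounded away from zero. So $D^4u$ and $D^4\gamma$ are $\alpha$--H\"older in $x$, uniformly in $t$.
\end{proof}

\subsection{Geometric evolution and geometric uniqueness}

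The following statement completes the proof of the theorem in the introduction.

\begin{teo}\label{uniqueness}
Let $\gamma$ be the solution on $[0,T]$ constructed above, and let $\eta$ be any solution on $[0,T']$ with the same initial network. Then $\gamma(t)$ and $\eta(t)$ describe the same network for all $t\le\min\{T,T'\}$.
\end{teo}

\begin{proof}
\emph{Step 1: Reparametrisation.} We treat each curve separately. Let $\varphi_0$ be the increasing diffeomorphism with $\eta(0,\varphi_0(x))=\sigma(x)$. Let $b(t,\cdot)$ be the affine function with end values $\langle\eta(t,y)-\sigma(y),\hat\tau(y)\rangle$. Extend $\eta$ beyond $x=0$ and $x=1$ by point reflection, which keeps it of class $C^1$, and put
$$
H(t,x,r)=\langle\eta(t,r)-\sigma(x),\hat\tau(x)\rangle-b(t,x)\,.
$$
At the points $(0,x,\varphi_0(x))$ we have $H=0$ and $H_r=\langle\eta_x,\hat\tau\rangle>0$. By the implicit function theorem, for $t$ in some interval $[0,t_1]$ there is a unique zero $r=\varphi(t,x)$ near $\varphi_0(x)$, and $\varphi$ is of class $C^1$. Since $H(t,y,y)=0$, we have $\varphi(t,y)=y$ at both ends. For small $t_1$ we also have $\varphi_x>0$, so $\varphi(t,\cdot)$ is a diffeomorphism of $[0,1]$.

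Set $\tilde\gamma(t,x)=\eta(t,\varphi(t,x))$. By Lemma~\ref{gauge}, $\tilde\gamma=\sigma+W\tilde u$ with $\tilde u=\langle\tilde\gamma-\sigma,\hat\nu\rangle$ and $B_0\tilde u=0$. Moreover $\tilde u(0)=0$.

\emph{Step 2: Regularity of $\tilde u$.} We have $\varphi_x=-H_x/H_r$ and $\varphi_t=-H_t/H_r$. By repeated use of the first formula, $\partial_x^m\tilde u$ exists for $m\le4$. It is a smooth function of $(\partial_x^j\eta)(t,\varphi)$ with $j\le m$, of $\eta(t,0)$ and $\eta(t,1)$, and of continuous functions of $x$ alone. Likewise $\tilde u_t$ is a smooth function of the arguments for $m=1$ and of $\eta_t$ at $(t,\varphi)$, $(t,0)$ and $(t,1)$.

The function $\varphi$ is Lipschitz in $t$. The derivatives $\partial_x^j\eta$ with $j\le3$ are Lipschitz in $x$, while $\partial_x^4\eta$ and $\eta_t$ are $\alpha$--H\"older in $x$. So composition with $\varphi$ preserves their H\"older exponents in time. Hence $\|\tilde u\|_{\E_{t_1}}<\infty$.

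\emph{Step 3: Uniqueness for a short time.} The equations~\eqref{motion} and~\eqref{bc} are invariant under reparametrisation, so $\tilde u$ solves~\eqref{analytic} if $t_1$ is small. Lemma~\ref{initial} gives $\tilde u_t(0)=V$, and therefore $\tilde v=\tilde u-u_*\in\E_{t_1}$. Let $R$ bound the norms of $v$ and $\tilde v$, and let $t_2=\min\{t_1,T,T(R)\}$. On $[0,t_2]$ both functions are fixed points of $K_{t_2}$ in the ball of radius $R$. They coincide by Proposition~\ref{contraction}. Since $\eta$ was arbitrary, any two solutions starting from the same admissible network agree for a short time.

\emph{Step 4: Continuation.} Let $t_*$ be the supremum of the times up to which $\gamma$ and $\eta$ describe the same networks. Their constant speed parametrisations depend continuously on $t$, so they also agree at $t_*$. The network $\gamma(t_*)$ satisfies~(i). It satisfies~(ii) by the choice of $T$, and~(iii) by Remark~\ref{hypotheses}. If $t_*<\min\{T,T'\}$, then Step~3 applied to this network contradicts the definition of $t_*$.
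\end{proof}

\end{document}
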